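\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\theenumi.}

\newcommand\kk{\Bbbk}
\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\mm{\mathfrak m}
\newcommand\nn{\mathbf n}
\newcommand\bb{\mathbf b}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\vC{\check{\mathcal C}}
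\newcommand\tR{\widetilde R}
\DeclareMathOperator\Ann{Ann}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\chr{char}
\DeclareMathOperator\hdeg{hdeg}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\reg{reg}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\wt{wt}

\begin{document}

\title{Quasipolynomial behavior beyond fine gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homological functors applied to constructible families of monomial ideals are known to have piecewise quasipolynomial lengths. This paper determines how much of that law survives when the fine grading of a polynomial ring in $d$ variables is replaced by any coarser positive grading by a free abelian group. If the grading has rank $d-1$ and the characteristic is zero, then arbitrarily nested local cohomology, $\Tor$, and $\Ext$ of sums, products, and intersections of powers of homogeneous ideals have piecewise quasipolynomial length up to an error $O(|\nn|^{d-1})$, and this error is optimal. In every other case even the leading term can fail to be piecewise quasipolynomial. The positive result holds over all normal positively graded domains of complexity one. For these rings it yields rational limits for normalized lengths of local cohomology of powers, and linear bounds on the regularity of symbolic powers.
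\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Overview}

Invariants of powers of monomial ideals obey exact formulas. The most general explanation is due to Dao, Miller, Monta\~no, O'Neill, and Woods \cite{DMMOW}. Over a finely graded affine semigroup ring, families that are constructible in Presburger arithmetic stay so under local cohomology, $\Tor$, and $\Ext$. Hence any nesting of these functors has piecewise quasipolynomial length. Those authors ask whether any of this extends to coarser gradings, and when leading coefficients are constant, so that normalized lengths converge. This paper answers the first question for lengths over polynomial rings, and the answer bears on the second.

A finitely generated $\kk$-domain $R$ is \emph{positively graded} by a free abelian group $Q$ if $R_0=\kk$, the degrees of $R$ generate $Q$, and some linear function $\wt\colon Q\to\ZZ$ is positive on all nonzero degrees of $R$. Write $d=\dim R$, and let $\mm$ be the homogeneous maximal ideal. The \emph{complexity} of the grading is $c=d-\rank Q$. Fine gradings have $c=0$.

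\begin{example}
The following are homogeneous for a grading of complexity one.
\begin{enumerate}
\item Any ideal of $\kk[x_1,\dots,x_d]$ generated by monomial multiples of binary forms in two fixed coprime monomials $s,t\neq1$. Ideals generated by monomials and one homogeneous binomial are of this kind.
\item Any homogeneous ideal in the section ring of a smooth projective curve.
\item Any ideal generated by monomials in $\kk[x_1,\dots,x_6]/\langle x_1x_2+x_3x_4+x_5x_6\rangle$.
\end{enumerate}
\end{example}

Once $c\geq1$, graded pieces have unbounded dimension, and lengths depend on ranks of ever larger matrices.

\begin{example}\label{e:intro}
In characteristic zero, $\kk[s,t]/\langle s^n,t^n,(s+t)^n\rangle$ has length $\lceil 3n^2/4\rceil$. In characteristic $p$ the length is $n^2$ whenever $n$ is a power of $p$. Characteristic zero has irregularities of its own: $(s+t)^a(s-t)^b$ lies in $\langle s^{a+b-1},t^3\rangle$ precisely when $(a,b)$ is on the parabola $(a-b)^2=a+b$.
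\end{example}

The results concern the following families, indexed by $\nn\in\ZZ^k$. All ideals and modules are $Q$-graded, and $I^n=R$ for $n\leq0$.

\begin{defn}\label{d:derived}
A family of ideals is \emph{basic} if it has one of two forms:
\begin{enumerate}
\item $I_\nn=\langle h_1^{b_1}\cdots h_r^{b_r}\mid(\nn,\bb)\in\Sigma\rangle$ for nonzero homogeneous $h_1,\dots,h_r\in R$ and a Presburger set $\Sigma\subseteq\ZZ^k\times\NN^r$; or
\item $I_\nn=I^{n_j}:J^\infty$ for fixed ideals $I,J$ and a fixed coordinate $n_j$ of $\nn$.
\end{enumerate}
\emph{Derived families of ideals} are built from basic ones by sums, products, intersections, and colons by fixed ideals. \emph{Derived families of modules} are built from quotients $I_\nn/J_\nn$ of derived families of ideals by applying any finite sequence of the functors
\[
\Tor_i^R(-,N),\qquad\Ext^i_R(N,-),\qquad\Ext^i_R(-,N),\qquad H^i_\mm(-)^\vee.
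\]
Here each $N$ is a fixed finitely generated module and ${}^\vee$ is the graded Matlis dual.
\end{defn}

The first form includes products of powers of arbitrary homogeneous ideals. It includes the integral closures $\overline{I^n}$, because they form a finite module over the Rees algebra. The second form includes symbolic powers. No noetherian hypothesis is placed on any family.

\subsection*{Classification of gradings}

\begin{theorem}\label{t:classification}
Let $R=\kk[x_1,\dots,x_d]$ be positively graded with homogeneous variables and complexity $c\geq1$, where $\kk$ is algebraically closed.
\begin{enumerate}
\item If $c=1$ and $\chr\kk=0$, then every derived family $\{M_\nn\}$ admits a piecewise quasipolynomial $\Psi$ such that
\[
\ell(M_\nn)=\Psi(\nn)+O(|\nn|^{d-1})\quad\text{whenever }\ell(M_\nn)<\infty.
\]
\item For every grading as in item~1, there is a derived family of finite length modules for which the error cannot be made $o(|\nn|^{d-1})$.
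\item If $c\geq2$ or $\chr\kk>0$, then there is a derived family of finite length modules whose length is not within $o(|\nn|^d)$ of any piecewise quasipolynomial.
\end{enumerate}
\end{theorem}

So exact quasipolynomiality fails for every grading that is not fine. The leading term survives exactly one step further, and only in characteristic zero.

\subsection*{Constructibility in complexity one}

The positive part of Theorem~\ref{t:classification} comes from a description of individual graded pieces, and it does not need a polynomial ring.

\begin{theorem}\label{t:positive}
Let $R$ be a normal positively graded domain of complexity one over an algebraically closed field of characteristic zero. Let $\{M_\nn\}$ be a derived family.
\begin{enumerate}
\item There is a Presburger function $\psi$ such that $\dim_\kk(M_\nn)_a=\psi(\nn,a)+O(1)$ for all $(\nn,a)$ outside finitely many affine hyperplanes, none of which contains a translate of $Q$. The same holds after applying any sequence of functors $H^i_J$ with homogeneous supports $J$, with $\infty$ allowed as a value.
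\item When finite, $\ell(M_\nn)$ is $O(|\nn|^d)$ and is piecewise quasipolynomial up to $O(|\nn|^{d-1})$.
\end{enumerate}
\end{theorem}

The graded pieces of $R$ are spaces of sections on a curve $C$. In place of one Presburger family of finite-dimensional vector spaces, as in \cite{DMMOW}, the proof uses a Presburger family of filtered vector spaces at each of finitely many points of $C$. These glue to vector bundles that carry logarithmic connections. In characteristic zero the connection determines their cohomology from the filtrations, up to bounded error (\S\ref{s:filtrations}).

The main work is to make this description recursive. It survives ideal operations (\S\ref{s:definable}), including products, where a single graded piece is a sum of unboundedly many spaces of sections. It survives localization and Matlis duality (\S\ref{s:functors}). A uniform linear bound on syzygies (\S\ref{s:bounds}) controls the exceptional hyperplanes and confines finite length modules to a region of linear size. Summing over degrees then gives lengths (\S\ref{s:growth}). The counterexamples occupy \S\ref{s:failure}.

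\subsection*{Rational growth}

\begin{theorem}\label{t:limits}
Let $R$ be as in Theorem~\ref{t:positive}. Let $\{M_n\}_{n\in\ZZ}$ be derived from fixed ideals and from families $I^n$, $\overline{I^n}$, and $I^n:J^\infty$, for any number of nonzero ideals $I$ and $J$. As $n\to\infty$ through values where it is finite, each of the following equals $\varepsilon n^d+O(n^{d-1})$ for a rational number $\varepsilon$.
\begin{enumerate}
\item $\ell(M_n)$ \hfill (length)
\item $\ell\bigl(H^i_\mm(M_n)\bigr)$ \hfill (local cohomology)
\item $\ell\bigl(H^i_\mm(M_n)_{\wt\geq\alpha n}\bigr)$ for fixed $\alpha\in\ZZ$ \hfill (truncated local cohomology)
\end{enumerate}
In addition, Betti numbers and Bass numbers at $\mm$ are $O(n^{d-1})$, and $\reg M_n=O(n)$.
\end{theorem}

Dao and Monta\~no \cite[Question~1.1]{DM} ask whether $\ell(H^i_\mm(R/I^n))/n^d$ is bounded when the lengths are finite, and when it converges. In complexity one and characteristic zero it always converges, to a rational number, with error $O(1/n)$. This covers monomial ideals in $d\geq2$ variables, since their grading can be coarsened; in \cite{DM} convergence for all $i$ is proved for integral closures of powers and for locally normal monomial ideals. Homological degree is treated in Corollary~\ref{c:hdeg}.

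\subsection*{Broader context}

For $i=0$ the limit exists in great generality \cite{Cut}, and it can be irrational \cite{CHST}. It is rational over two-dimensional standard graded domains \cite{DDRV}, which have complexity one. Gessel and Monsky computed $\lim\ell(R/\langle x_1^n,\dots,x_r^n\rangle)/n^d$ for diagonal hypersurfaces in characteristic zero; see \cite[\S4]{BLM}, which also records that such limits need not exist in characteristic $p$.

Several tools are borrowed. Computing lengths by Harder--Narasimhan filtrations on a curve goes back to Brenner \cite{Bre} and Trivedi \cite{Tri}. Slopes of multiply filtered vector spaces are from Faltings and W\"ustholz \cite{FW}, and the associated bundles are those of Simpson's filtered local systems \cite{Sim} with trivial monodromy. Lemma~\ref{l:gap} is the standard second fundamental form argument, as in \cite{She}. It plays the role of the Wronskian in Diophantine approximation over function fields \cite{BM}.

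Two questions are left open. Colons by varying ideals are not treated. Also, the family proving Theorem~\ref{t:classification}.2 has two parameters, so the one-parameter families of Theorem~\ref{t:limits} might still have a periodic second coefficient.

\begin{conv}\label{conv}
The field $\kk$ is algebraically closed. In \S\S\ref{s:filtrations}--\ref{s:growth}, $R$ is as in Theorem~\ref{t:positive}. Put $G=\ZZ^k\times Q$. A family $\{M_\nn\}$ is identified with the $G$-graded $R$-module $M=\bigoplus M_\nn$. Norms are sup norms. Implied constants never depend on degrees or parameters.

A set is \emph{Presburger} if it is first-order definable in $(\ZZ,+,<)$. A function to $\ZZ\cup\{\infty\}$ is Presburger if the graph of its finite part is. A function is \emph{piecewise quasipolynomial} if it is quasipolynomial on each member of a finite partition into rational polyhedra. The following facts are used; see \cite{Woo}.
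\begin{itemize}
\item Presburger sets are the finite unions of images of affine maps on monoids $\NN^m$. They are also the boolean combinations of rational half-spaces and congruence classes.
\item If a Presburger set has finite fibers over $\ZZ^k$, then the fiber over $\nn$ lies in a ball of radius $O(1+|\nn|)$, and its cardinality is piecewise quasipolynomial.
\end{itemize}
\end{conv}

\section{Filtrations along a curve}\label{s:filtrations}

This section works in one degree at a time.

\subsection{Systems of filtrations}

Inverting the nonzero homogeneous elements of $R$ gives a group algebra $K[Q]=\bigoplus_aKz^a$. Here $K$ is the function field of a smooth projective curve $C$, with genus $\gamma$ and canonical sheaf $\omega$. Let $\sigma\subseteq Q\otimes\QQ$ be the cone spanned by the degrees of $R$.

\begin{thm}[{\cite[Theorem~3.4]{AH}}]\label{t:AH}
There is a map $D$ from $\sigma$ to the $\QQ$-divisors supported on a fixed finite subset of $C$, linear on the cones of a finite rational fan, with the following properties. Each $D(a)$ is semiample, and it has positive degree if $a$ is interior to $\sigma$. Moreover $R_a=H^0(C,\cR_a)z^a$, where $\cR_a=\cO_C(\lfloor D(a)\rfloor)$ for $a\in\sigma$ and $\cR_a=0$ otherwise.
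\end{thm}

In particular $\dim R_a=O(1+|a|)$. Fix homogeneous algebra generators $\phi_iz^{q_i}$ of $R$ and a rational differential $\omega_0\neq0$. The letter $S$ always denotes a finite set of at least two points of $C$ that contains the support of $D$ and all zeros and poles of $\omega_0$ and the $\phi_i$. Let $\cO_S\subseteq K$ be the ring of functions regular off $S$. For $P\in S$ fix a uniformizer $\pi_P$. If $W$ is a finite-dimensional $\kk$-vector space and $w\in W\otimes K$, write $\sum_jw_{P,j}\pi_P^j$ for the Laurent expansion of $w$ at $P$.

\begin{defn}
A \emph{system} $F$ on $W$ assigns to each $P\in S$ an increasing sequence $(F_P^j)_{j\in\ZZ}$ of subspaces of $W$. Its space of \emph{sections} is
\[
\Gamma(F)=\{w\in W\otimes\cO_S\mid w_{P,j}\in F_P^j\text{ for all }P\in S\text{ and }j\in\ZZ\}.
\]
Its \emph{top} is $V=\bigcap_P\bigcup_jF_P^j$. Intersecting every $F_P^j$ with $V$ does not change $\Gamma(F)$, and this is always done. Its \emph{bottom} at $P$ is then $A_P=\bigcap_jF_P^j$. The system is \emph{separated} if all bottoms vanish.
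\end{defn}

Let $\cE(F)$ be the quasicoherent subsheaf of $V\otimes K$ that equals $V\otimes\cO_C$ off $S$ and has stalk $\sum_jF_P^j\otimes\pi_P^j\cO_P$ at $P\in S$. In a basis of $V$ adapted to $F_P$,
\begin{equation}\label{eq:stalk}
\cE(F)_P=(A_P\otimes K)\oplus\bigoplus_i\pi_P^{j_{P,i}}\cO_P\,e_{P,i}.
\end{equation}
Thus $\Gamma(F)=H^0(\cE(F))$. The set $S$ can be enlarged without changing $\cE(F)$. If $F$ is separated, then $\cE(F)$ is a vector bundle of degree $-\sum j_{P,i}$. Otherwise $\Gamma(F)$ has infinite dimension, by Riemann--Roch.

For a $\kk$-linear map $\alpha\colon W\to W'$, the kernel and image of $\alpha$ on $\cE(F)$ are the sheaves of the systems $F\cap\ker\alpha$ and $\alpha F$, as is seen on stalks.

\subsection{The positive part}

Fix a separated system $F$ with top $V$, and put $\cE=\cE(F)$. For $U\subseteq V$ let $\cE_U=\cE(F\cap U)$ and $\deg U=\deg\cE_U$. Put $r=\dim W$ and $b=2\gamma+|S|$. Slopes of a bundle always mean Harder--Narasimhan slopes.

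\begin{lemma}\label{l:gap}
For each real number $\mu$ there is a subspace $U\subseteq V$ such that all slopes of $\cE_U$ are at least $\mu-rb$ and all slopes of $\cE/\cE_U$ are less than $\mu$.
\end{lemma}

\begin{proof}
One of the $r+1$ intervals $[\mu-(i+1)b,\,\mu-ib)$ with $0\leq i\leq r$ contains no slope of $\cE$. Let $\cE'$ be the step of the Harder--Narasimhan filtration whose slopes lie above that interval.

By \eqref{eq:stalk}, differentiation of functions defines a connection $\cE\to\cE\otimes\omega(S)$. The induced map $\cE'\to(\cE/\cE')\otimes\omega(S)$ is $\cO_C$-linear. Since $\deg\omega(S)<b$, every slope of its source exceeds every slope of its target, so it is zero.

Hence the generic fiber of $\cE'$ is a subspace of $V\otimes K$ stable under the derivations of $K$. The derivative of a vector in its reduced echelon basis vanishes in all pivot positions, so it is zero. In characteristic zero this makes the basis constant. The generic fiber is therefore $U\otimes K$ for some $U\subseteq V$, and $\cE'=\cE_U$ because both are saturated.
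\end{proof}

The inclusion $\cE_U+\cE_{U'}\subseteq\cE_{U+U'}$ shows that $\theta(U)=\deg U+rb\dim U$ satisfies
\[
\theta(U+U')+\theta(U\cap U')\geq\theta(U)+\theta(U').
\]
So among the subspaces of $V$ that maximize $\theta$ there is a largest one, denoted $U^+$.

\begin{thm}\label{t:positive-part}
$\Gamma(F)=H^0(\cE_{U^+})$, and all slopes of $\cE_{U^+}$ are at least $-2rb$. Consequently $|\dim\Gamma(F)-\deg U^+|$ is bounded in terms of $r$, $\gamma$, and $|S|$.
\end{thm}

\begin{proof}
Take $U$ from Lemma~\ref{l:gap} with $\mu=0$. Then $\cE/\cE_U$ has no sections. The slope bound on $\cE_U$ gives $\theta(U)\geq\theta(U\cap U^+)$, so $U+U^+$ maximizes $\theta$. Thus $U\subseteq U^+$, which proves the first claim.

Now apply the lemma to $\cE_{U^+}$ with $\mu=-rb$. If the resulting subspace were proper, then it would have a larger value of $\theta$ than $U^+$. So it equals $U^+$, which proves the second claim. It follows that $H^1(\cE_{U^+}(mP))=0$ for $m=2rb+2\gamma$. Hence $h^1(\cE_{U^+})\leq rm$, and Riemann--Roch finishes the proof.
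\end{proof}

\subsection{Cokernels and duality}

Serre duality $H^i(\cE)^*\cong\Ext^{1-i}(\cE,\omega)$ holds for all of the sheaves $\cE=\cE(F)$, by passing to the limit over coherent subsheaves. Define filtrations of $W^*$ by
\[
(F^\perp)_P^j=\bigl(F_P^{-j-1-\ord_P\omega_0}\bigr)^\perp.
\]
An element $\xi\in W^*\otimes K$ satisfies the conditions imposed by $F^\perp$ at $P$ if and only if $\xi(\cE_P)\omega_0\subseteq\omega_P$. If $W$ is replaced by the top of $F$, then $F^\perp$ is separated and
\begin{equation}\label{eq:h1}
h^1(\cE(F))=\dim\Gamma(F^\perp)<\infty.
\end{equation}

For the rest of this section, fix systems $F$ on $W$ and $F'$ on $W'$, with sheaves $\cE$ and $\cE'$, and a linear map $\alpha\colon W\to W'$ with $\alpha F\subseteq F'$. Let $M$ be the cokernel of $\Gamma(F)\to\Gamma(F')$.

\begin{prop}\label{p:coker}
Let $\cN=\cE(F\cap\ker\alpha)$, and let $\cE''$ be the sheaf of the image of $F'$ in $W'/\alpha V$. Then, allowing the value $\infty$,
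\[
\dim M=\sum_{P,j}\dim\frac{F'^j_P\cap\alpha V}{\alpha F_P^j}+\chi(\cE'')+h^1(\cN)-h^1(\cE)+h^1(\cE').
\]
In particular, $\dim M<\infty$ if and only if $\alpha A_P=A'_P$ for all $P\in S$.
\end{prop}

\begin{proof}
Put $\cT=\cE'/\alpha\cE$. The long exact sequences in cohomology give
\begin{align*}
\dim H^0(\alpha\cE)/\alpha H^0(\cE)&=h^1(\cN)-h^1(\cE)+h^1(\alpha\cE),\\
\dim H^0(\cE')/H^0(\alpha\cE)&=\chi(\cT)-h^1(\alpha\cE)+h^1(\cE').
\end{align*}
The sheaf $\cT$ surjects onto $\cE''$. The kernel is the torsion sheaf $\cE(F'\cap\alpha V)/\alpha\cE$, whose length is the displayed sum. Adding proves the formula. Finally, $\chi(\cE'')$ is finite exactly when all $A'_P\subseteq\alpha V$, and the sum is finite exactly when all $A'_P\cap\alpha V=\alpha A_P$.
\end{proof}

A tuple $\xi=(\xi_P)\in(W^*\otimes\cO_S)^S$ defines the functional $w\mapsto\sum_{P\in S}\operatorname{res}_P(\xi_P(w)\omega_0)$. Let $\Ann(F)\subseteq(W^*\otimes\cO_S)^S$ be the sum of the diagonal and the space of tuples in which each $\xi_P$ satisfies the conditions of $F^\perp$ at $P$.

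\begin{prop}\label{p:dual}
Residues induce an injection $(\alpha^*)^{-1}\Ann(F)/\Ann(F')\to M^*$. It is an isomorphism if $\dim M<\infty$.
\end{prop}

\begin{proof}
Embed $\omega$ in the sheaf of differentials regular off $S$, and apply $\Hom(\cE,-)$. Since $\cE$ is free on the affine curve $C\smallsetminus S$, Serre duality yields an exact sequence
\[
W^*\otimes\cO_S\to\bigoplus_{P\in S}\Hom_{\cO_P}(\cE_P,K\omega_0/\omega_P)\to\Gamma(F)^*\to0
\]
whose second map is the sum of residues. So $\Ann(F)$ consists exactly of the tuples that vanish on $\Gamma(F)$. The same holds for $F'$, and this gives the injection.

An element of $M^*$ is represented by maps $\vartheta_P\colon\cE'_P\to K\omega_0/\omega_P$ such that all $\vartheta_P\circ\alpha$ are induced by one $\eta\in W^*\otimes\cO_S$. It remains to show that each $\vartheta_P$ is induced by some $\xi_P\in W'^*\otimes\cO_S$. Use the decomposition \eqref{eq:stalk} of $\cE'_P$. By Proposition~\ref{p:coker}, $\alpha\colon A_P\to A'_P$ has a section, and $\xi_P$ can be defined on $A'_P$ as that section followed by $\eta$. On each remaining basis vector, $\vartheta_P$ prescribes $\xi_P$ only modulo some $\pi_P^j\cO_P$. Since $|S|\geq2$, the ring $\cO_S$ surjects onto $K/\pi_P^j\cO_P$.
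\end{proof}

\section{Definable modules}\label{s:definable}

Systems are now allowed to vary with the degree.

\subsection{Presburger systems}

\begin{defn}
A family of systems $F(g)$ on a fixed $W$, with fixed $S$, is \emph{Presburger} if only finitely many subspaces occur as $F_P^j(g)$ and, for each $P$, each occurs for a Presburger set of pairs $(g,j)$. A family indexed by $g\in G$ is \emph{compatible} if
\begin{equation}\label{eq:compatible}
F_P^j(g)\subseteq F_P^{j+\ord_P\phi}(g+q)
\end{equation}
for the chosen generators $\phi z^q$ of $R$, and hence for all nonzero homogeneous $\phi z^q\in R$. Then $\Gamma(F)=\bigoplus_g\Gamma(F(g))z^g$ is an $R$-submodule of $W\otimes K[G]$.

A submodule of $W'\otimes K[G]$ is \emph{definable} if it equals $\alpha\Gamma(F)$ for a compatible Presburger family $F$ and a $\kk$-linear map $\alpha\colon W\to W'$.
\end{defn}

\begin{lemma}\label{l:closure}
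Definable modules are closed under finite direct sums, sums, and intersections; images under $\kk$-linear maps, and preimages inside $W\otimes\cO_S[G]$ for large $S$; multiplication by homogeneous units of $K[G]$; and localization at nonzero homogeneous $f\in R$.
\end{lemma}

\begin{proof}
Direct sums and images are clear. For the preimage of $\alpha\Gamma(F)$ under $W''\to W'$, pull $F$ back to $W''\times_{W'}W$ and project to $W''$. Sums and intersections are images and preimages of direct sums. Multiplication by a unit shifts $g$ and $j$, once $S$ is enlarged.

For $f=\phi z^q$, enlarge $S$ so that $\phi$ is a unit of $\cO_S$. The increasing unions
\[
\bigcup_{m\geq0}F_P^{j+m\ord_P\phi}(g+mq)
\]
form a compatible Presburger family. Its module of sections is $\Gamma(F)_f$. Indeed, for a given $w$ the spans of $\{w_{P,i}\mid i\leq j\}$ form a finite chain starting at $0$, so a single $m$ works for all $P$ and $j$.
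\end{proof}

\begin{lemma}\label{l:U+}
In a Presburger family of separated systems, $U^+(g)$ takes finitely many values, each on a Presburger set. The function $\deg U^+(g)$ is Presburger.
\end{lemma}

\begin{proof}
The \emph{type} of $U\subseteq W$ is the list of dimensions of $U$ and of its intersections with the subspaces that occur in the family. There are finitely many types. Whether $U$ lies in the top of $F(g)$ depends only on $g$ and the type. So do the jumps $\min\{j\mid\dim F_P^j(g)\cap U\geq i\}$, and they are Presburger functions of $g$.

A subspace of the same type as $U^+(g)$ maximizes $\theta$ and has the same dimension, so it equals $U^+(g)$. Hence there are finitely many values. Each is recognized by comparing $\theta$ and dimension with one representative of each type.
\end{proof}

\begin{thm}\label{t:hilbert}
If $Y\subseteq X$ are definable, then $X/Y$ is the cokernel of a map $\alpha\colon\Gamma(F)\to\Gamma(F')$ for compatible Presburger families with $\alpha F\subseteq F'$. There is a Presburger function $\psi\colon G\to\NN\cup\{\infty\}$ such that $\dim(X/Y)_g=\psi(g)+O(1)$.
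\end{thm}

\begin{proof}
Write $X$ as an image of $\Gamma(F')$. The preimage of $Y$ in $\Gamma(F')$ is definable, so it equals some $\alpha\Gamma(F)$. Replacing $F$ by $F\cap\alpha^{-1}F'$ does not change $\Gamma(F)$. This proves the first claim.

Partition $G$ into Presburger sets on which the tops are constant, and apply Proposition~\ref{p:coker}. The sum there is Presburger, because its summand is constant on each of boundedly many intervals of $j$ with Presburger endpoints. The term $\chi(\cE'')$ is Presburger by Riemann--Roch. The three remaining terms are Presburger up to bounded error, by \eqref{eq:h1}, Theorem~\ref{t:positive-part}, and Lemma~\ref{l:U+}. Negative values of the result can be replaced by $0$.
\end{proof}

\subsection{Thin modules}

\begin{defn}
A \emph{wall} is a level set of a linear function $G\to\ZZ$ that is nonzero on $Q$. A $G$-graded $R$-module $M$ is \emph{thin} if $\dim M_g$ is bounded outside finitely many walls. Thin modules form a Serre subcategory. Write $M\sim M'$ if $M$ and $M'$ are isomorphic in the quotient category. A module is \emph{essentially definable} if $M\sim X/Y$ for definable $Y\subseteq X$.
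\end{defn}

If $M\sim M'$, then $\dim M_g=\dim M'_g+O(1)$ outside finitely many walls. Localization preserves thinness, because a ray $g+\NN q$ that starts outside a wall meets it at most once. So does the Matlis dual, defined by $(M^\vee)_{(\nn,a)}=(M_{(\nn,-a)})^*$. Both functors are exact, so both pass to the quotient category.

\begin{lemma}\label{l:thin}
Let $f\in R$ be nonzero and homogeneous. If $X$ is definable, then $X/fX$ is thin. Hence multiplication by $f$ has thin kernel and cokernel on every essentially definable module.
\end{lemma}

\begin{proof}
It suffices to treat $X=\Gamma(F)$ and $f=\phi z^q$, with $\phi$ a unit of $\cO_S$. The module $X/fX$ embeds, in degree $g+q$, in the product over $P$ and $j$ of the quotients of the two sides of \eqref{eq:compatible}.

Fix $P$, and put $v=(q,\ord_P\phi)$. The function $\delta(g,j)=\dim F_P^j(g)$ is nondecreasing along $v$. It depends only on the residue of $(g,j)$ modulo some $m$ and on the signs of finitely many integer affine forms. If \eqref{eq:compatible} is strict at $(g,j)$, then $\delta$ differs at $(g,j)$ and $(g,j)+mv$. So one of the forms has a linear part that is nonzero on $v$, and has bounded value at $(g,j)$.

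If this form involves $j$, then it allows only boundedly many $j$ for each $g$. If it does not, then it places $g$ on one of finitely many walls. This proves the first claim. The second follows from the snake lemma.
\end{proof}

\begin{defn}
For graded submodules of $K[G]$, write $X\approx X'$ if $fX\subseteq X'$ and $fX'\subseteq X$ for some nonzero homogeneous $f\in R$. Call $X$ \emph{nearly definable} if $X\approx X_0$ for a definable $X_0$.
\end{defn}

\begin{lemma}\label{l:nearly}
Nearly definable modules are closed under finite sums and intersections, multiplication by homogeneous units, and localization. If $Y\subseteq X$ are nearly definable, then $X/Y$ is essentially definable. Its class under $\sim$ depends only on the classes of $X$ and $Y$ under $\approx$.
\end{lemma}

\begin{proof}
The listed operations respect $\approx$, so Lemma~\ref{l:closure} applies. If $X\approx X_0$ with $X_0$ definable, then $fX_0\subseteq X\subseteq f^{-1}X_0$. By Lemma~\ref{l:thin}, $X$ and $X_0$ give the same subobject of $K[G]$ in the quotient category. With $Y_0$ chosen likewise, $X/Y\sim X_0/(X_0\cap Y_0)$.
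\end{proof}

\subsection{Generators and products}

Sections of a sum of sheaves need not be sums of sections; the first ideal in Example~\ref{e:intro} shows this. The next lemma removes the obstruction for summands that vary linearly.

\begin{defn}
A \emph{linear family} consists of an affine map $g\colon\NN^m\to G$ and bundles $\cE_\lambda$, for $\lambda\in\NN^m$, of separated systems with a common top. The bases $e_{P,i}$ in \eqref{eq:stalk} are required to be independent of $\lambda$, the jumps $j_{P,i}(\lambda)$ to be affine functions, and the slopes of $\cE_\lambda$ to be bounded below.
\end{defn}

\begin{lemma}\label{l:glue}
Fix a linear family. If $D(q)$ is integral of sufficiently large degree, then the spaces $H^0(\cE_\lambda\otimes\cR_q)z^{g(\lambda)+q}$ generate a definable $R$-module.
\end{lemma}

\begin{proof}
Enlarge the family to the bundles $\prod_i\phi_i^{b_i}\cdot\cE_\lambda$ in degrees $g(\lambda)+\sum b_iq_i$, indexed by $(\lambda,\bb)$. It is still linear, and now the module in question is the $\kk$-span of the given spaces.

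Put $\cF_g=\sum_{g(\lambda)=g}\cE_\lambda$. This is the sheaf of the system in which $F_P^j(g)$ is spanned by those $e_{P,i}$ for which the set
\begin{equation}\label{eq:fiber}
\{\lambda\in\NN^m\mid g(\lambda)=g\text{ and }j_{P,i}(\lambda)\leq j\}
\end{equation}
is nonempty. These systems are Presburger and compatible, and remain so after twisting by $\cR_q$. So it suffices to show that $\bigoplus_{g(\lambda)=g}H^0(\cE_\lambda\otimes\cR_q)\to H^0(\cF_g\otimes\cR_q)$ is surjective.

After adding a slack variable, the sets \eqref{eq:fiber} are fibers of finitely many linear maps on $\NN^{m+1}$. Binomial generators of the corresponding toric ideals give a finite set $\mathcal B\subset\ZZ^m$ of steps that connects each of them, that is, a Markov basis \cite{DS}. With $\lambda$ and $\lambda'$ running over the fiber of $g$, the complex
\[
\bigoplus_{\lambda-\lambda'\in\mathcal B}\cE_\lambda\cap\cE_{\lambda'}\to\bigoplus_\lambda\cE_\lambda\to\cF_g\to0
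\]
is exact. Indeed, at $P\in S$ the kernel is generated by the differences of the copies of $\pi_P^je_{P,i}$ in two summands whose indices lie in \eqref{eq:fiber}. Such a difference telescopes along a path in \eqref{eq:fiber}. Off $S$, use that the whole fiber of $g$ is connected.

Since $\mathcal B$ is finite, each $\cE_\lambda\cap\cE_{\lambda'}$ in the complex contains the twist of $\cE_\lambda$ by a fixed negative multiple of $S$. So its first cohomology vanishes after twisting by $\cR_q$. On a curve $H^1$ is right exact, so the same holds for the kernel of the map to $\cF_g$.
\end{proof}

\begin{prop}\label{p:basic}
Basic families of ideals are nearly definable.
\end{prop}

\begin{proof}
For the first form in Definition~\ref{d:derived}, write $h_i=\eta_iz^{a_i}$, and cover $\Sigma$ by affine images of monoids $\NN^m$. The trivial line bundles $\prod_i\eta_i^{b_i}\cdot\cO_C$ then form finitely many linear families. By Lemma~\ref{l:glue}, the family $R_qI_\nn$ is definable for suitable $q$, and it is equivalent to $I_\nn$ under $\approx$. For the second form, use $I^n:J^\infty=R\cap\bigcap_h(I^n)_h$, where $h$ runs over generators of $J$.
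\end{proof}

\begin{prop}\label{p:product}
If $X,X'\subseteq K[G]$ are nearly definable, then so is the family $XX'=\{X_\nn X'_\nn\}$.
\end{prop}

\begin{proof}
Products respect $\approx$, so assume $X=\alpha\Gamma(F)$ and $X'=\alpha'\Gamma(F')$. Replacing $F_P^j(g)$ by $0$ for $j<-m$ gives a Presburger family of separated systems indexed by $(g,m)$, and their sections exhaust $\Gamma(F)$. Pass to their positive parts. By Lemma~\ref{l:U+}, the parameters split into finitely many Presburger sets on which $U^+$ and its flags are constant. Cover the graph of the jumps on each set by affine images of free monoids.

By Theorem~\ref{t:positive-part}, this produces finitely many linear families with $\cE_\lambda\subseteq\cE(F(g(\lambda)))$ whose sections span $\Gamma(F)$. Do the same for $F'$.

Consider the pairs $(\lambda,\lambda')$ whose degrees $(\nn,a)$ and $(\nn,a')$ have the same first component. They form a Presburger set. The bundles $\cE_\lambda\otimes\cE'_{\lambda'}$ have slopes bounded below, since a fixed twist makes both factors globally generated. Placed in degree $(\nn,a+a')$, they therefore form finitely many linear families.

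Choose $q$ with $D(q)$ integral of large degree. By Lemma~\ref{l:glue}, the images under $\alpha\otimes\alpha'$ of the spaces $H^0(\cE_\lambda\otimes\cE'_{\lambda'}\otimes\cR_{2q})$ generate a definable module $Y$. Clearly $R_{2q}XX'\subseteq Y$.

For the reverse comparison, use Butler's theorem \cite[Theorem~2.1]{But}: the map $H^0(\cF)\otimes H^0(\cF')\to H^0(\cF\otimes\cF')$ is surjective when all slopes of $\cF$ and $\cF'$ exceed $2\gamma$. Apply it to $\cE_\lambda\otimes\cR_q$ and $\cE'_{\lambda'}\otimes\cR_q$. Their sections lie in $\Gamma(F)$ and $\Gamma(F')$ by \eqref{eq:compatible}, because $R_q$ generates $\cR_q$. Hence $Y\subseteq XX'$.
\end{proof}

\section{Functors on essentially definable modules}\label{s:functors}

Write $\vC_J$ for the \v Cech complex on homogeneous generators of an ideal $J$, with $\vC_0=R$.

\subsection{Local cohomology and free complexes}

\begin{thm}\label{t:cech}
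Let $M$ be essentially definable, and let $L$ be a complex of finitely generated graded free $R$-modules. Then every $H^i(\vC_J\otimes L\otimes M)$ is essentially definable. It is thin if $L$ has torsion cohomology.
\end{thm}

\begin{proof}
First let $L=R$. Since $H^i_J$ respects $\sim$, assume $M=X/Y$ with $Y\subseteq X$ definable. The terms $X^i$ and $Y^i$ of their \v Cech complexes are definable, and the differential $\partial$ is a matrix with entries $0,\pm1$. By Lemma~\ref{l:closure},
\[
H^i_J(M)=(X^i\cap\partial^{-1}Y^{i+1})/(Y^i+\partial X^{i-1})
\]
is a quotient of definable modules. Shifts and direct sums extend this to all $L$ with zero differential.

Next let $L$ have torsion cohomology. Then $L\otimes K[Q]$ is contractible. After clearing denominators, some nonzero homogeneous $f\in R$ is homotopic to zero on any given finite range of terms of $L$. So such an $f$ kills $H^i(\vC_J\otimes L\otimes M)$. By Lemma~\ref{l:thin}, $f$ acts invertibly on this module in the quotient category. Hence the module is thin.

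In general, choose homogeneous cycles of $L$ that give a basis of the cohomology of $L\otimes K[Q]$. They define a map $L'\to L$, where $L'$ has zero differential and the cone has torsion cohomology. The two cases above finish the proof.
\end{proof}

\subsection{Matlis duality}

\begin{thm}\label{t:matlis}
If $M$ is essentially definable and all $M_g$ have finite dimension, then $M^\vee$ is essentially definable.
\end{thm}

\begin{proof}
By Theorem~\ref{t:hilbert}, $M\sim M'$ for the cokernel $M'$ of some $\alpha\colon\Gamma(F)\to\Gamma(F')$. Place $\Ann(F(\nn,-a))$ in degree $(\nn,a)$. The filtrations $F^\perp(\nn,-a)$ are Presburger, and they are compatible because taking annihilators reverses \eqref{eq:compatible}. So these spaces form a definable module, and likewise for $F'$.

The residue pairing commutes with multiplication by functions. Thus Proposition~\ref{p:dual} gives an $R$-linear injection from a quotient of definable modules to $M'^\vee$. It is bijective in every degree where $M'^\vee$ has finite dimension, and hence outside finitely many walls.
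\end{proof}

\section{Linear bounds}\label{s:bounds}

Essential definability says nothing about degrees on walls. This section bounds them. Its arguments work in any characteristic.

\subsection{A uniform bound on syzygies}

Choose a complete simplicial rational fan such that $\sigma$ is a union of cones, on each of which $D$ is linear. On each ray $\rho$ choose a nonzero lattice vector $q_\rho$. For $\rho\subseteq\sigma$, choose it so that $D(q_\rho)$ is integral and $\cR_{q_\rho}$ is generated by two sections $s_\rho,t_\rho\in R_{q_\rho}$.

Write $a=\sum_\rho a_\rho q_\rho$, using the rays of a cone containing $a$. Each coordinate $a_\rho\geq0$ is a Lipschitz function of $a$, and $|a|=O(\max_\rho a_\rho)$. If $a_\rho>0$, then $a$ and $a+q_\rho$ are interior to the same cone. Therefore, when $a_\rho>0$,
\begin{equation}\label{eq:twist}
\cR_{a+q_\rho}=\cR_a\otimes\cR_{q_\rho}\ \text{ if }\rho\subseteq\sigma,\qquad\cR_a=0\ \text{ if }\rho\not\subseteq\sigma.
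\end{equation}

Fix a graded surjection $\tR=\kk[y_1,\dots,y_e]\to R$ such that the variables map to nonzero elements of $\mm$, including all $s_\rho$ and $t_\rho$. The \emph{radius} $\rad M$ of a module or complex is the supremum of $|a|$ over the degrees $a$ of $\Tor^{\tR}_*(M,\kk)$.

\begin{thm}\label{t:uniform}
Fix $r$. Let $B\geq1$, and let $M$ be an $R$-module with a finite presentation whose generators and relations have degrees of norm at most $B$. If $\dim M_a\leq r(B+|a|)$ for all $a$, then $\rad M=O(B)$. The constant is independent of $M$ and $B$.
\end{thm}

\begin{proof}
In degree $a$ the presentation is $H^0$ of a map $\cF_{1,a}\to\cF_{0,a}$ between direct sums of sheaves $\cR_{a-a'}$ with $|a'|\leq B$. Let $\cN_a$ and $\cM_a$ be its kernel and cokernel. By \eqref{eq:twist} there is a constant $c_1$ such that the following hold when $a_\rho\geq c_1B$.
\begin{itemize}
\item If $\rho\not\subseteq\sigma$, then $\cF_{1,a}=\cF_{0,a}=0$.
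\item If $\rho\subseteq\sigma$, then the map in degree $a+q_\rho$ is the map in degree $a$ twisted by $\cR_{q_\rho}$.
\item If moreover $\deg\cR_{q_\rho}>0$, then $H^1(\cF_{1,a})=H^1(\cF_{0,a})=0$.
\end{itemize}
We claim that for $\rho\subseteq\sigma$ the Koszul complex of $s_\rho,t_\rho$ on $M$ is exact in all degrees with $a_\rho\geq c_2B$, for a constant $c_2$. The full Koszul complex of $y_1,\dots,y_e$ is an iterated cone of shifts of this one. So the claim and the first item give $a_\rho=O(B)$ for every $\rho$ in every degree of $\Tor^{\tR}_*(M,\kk)$, as required.

If $\deg\cR_{q_\rho}=0$, then $s_\rho$ trivializes $\cR_{q_\rho}$. So $s_\rho\colon M_a\to M_{a+q_\rho}$ is bijective for $a_\rho\geq c_1B$, and the claim follows.

Suppose $\deg\cR_{q_\rho}>0$ and $a_\rho\geq c_1B$. The third item gives $H^1(\cM_a)=0$ and an exact sequence
\begin{equation}\label{eq:NM}
0\to H^1(\cN_a)\to M_a\to H^0(\cM_a)\to0.
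\end{equation}
For each ray $\tau$ with $a_\tau\geq c_1B$, subtract a multiple of $q_\tau$ to bring $a_\tau$ into $[c_1B,c_1B+1)$. The result $a^\circ$ has norm $O(B)$. Either $\cN_a=0$, or $\cN_a=\cN_{a^\circ}\otimes\cL$ for a line bundle $\cL$ of degree at least $a_\rho-c_1B-1$. By \eqref{eq:NM} at $a^\circ$ and the hypothesis on dimensions, $h^1(\cN_{a^\circ})=O(B)$.

If $H^1(\cN_a)\neq0$, then there is a nonzero map $\cN_{a^\circ}\otimes\cL\to\omega$. It embeds $H^0(\cL)$ in $\Hom(\cN_{a^\circ},\omega)$, so $\deg\cL=O(B)$. Hence $M_a=H^0(\cM_a)$ once $a_\rho$ exceeds a fixed multiple of $B$.

Finally, tensor the locally split Koszul complex $0\to\cO_C\to\cR_{q_\rho}^{\oplus2}\to\cR_{2q_\rho}\to0$ with $\cM_a$ and take sections. Since $H^1(\cM_a)=0$, the result is exact, which proves the claim.
\end{proof}

\begin{remark}
Turning a bound on $h^1$ into vanishing after a twist is Mumford's device for bounding regularity \cite[Lecture~14]{Mum}. The theorem places no bound on the number of generators or relations, and this is what allows it to be iterated.
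\end{remark}

\subsection{Linearly bounded families}

\begin{defn}
A family of finitely generated $R$-modules is \emph{linearly bounded} if $\rad M_\nn=O(1+|\nn|)$ and $\dim M_g=O(1+|g|)$.
\end{defn}

\begin{lemma}\label{l:complex}
Let $\{T_\nn\}$ be a family of complexes of $R$-modules whose cohomology is finitely generated and lies in a fixed finite range. If $\rad T_\nn=O(1+|\nn|)$ and $\dim H^i(T)_g=O(1+|g|)$ for all $i$, then every $H^i(T)$ is linearly bounded. In particular, kernels and cokernels of maps of linearly bounded families are linearly bounded.
\end{lemma}

\begin{proof}
The minimal $\tR$-free resolution of $T_\nn$ presents its top cohomology in degrees of norm $O(1+|\nn|)$. Tensoring with $R$ gives such a presentation over $R$. By Theorem~\ref{t:uniform}, the top cohomology has radius $O(1+|\nn|)$. So does the truncation of $T_\nn$ that removes it, by the long exact sequence of $\Tor$. Now use induction on the range. For the last sentence, take a mapping cone.
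\end{proof}

Write $\mathbb D=\RHom_{\tR}(-,\tR)$. This is a duality on complexes of $R$-modules with finitely generated cohomology.

\begin{prop}\label{p:bounded-dual}
If $T$ is a bounded complex of linearly bounded families, then every $H^i(\mathbb DT)$ is linearly bounded.
\end{prop}

\begin{proof}
Duality preserves radius. By Lemma~\ref{l:complex} it remains to bound dimensions, and for this it suffices to treat a single family $T=M$. For some $m=O(1+|\nn|+|a|)$, the ideal $\langle y_1^m,\dots,y_e^m\rangle$ vanishes in all degrees of norm at most $|a|+\rad M_\nn$. Computing with a minimal resolution gives
\[
\Ext^i_{\tR}(M_\nn,\tR)_a=\Ext^i_{\tR}\bigl(M_\nn,\tR/\langle y_1^m,\dots,y_e^m\rangle\bigr)_a.
\]
The artinian ring here is its own Matlis dual, up to a shift of norm $O(m)$. So the right side is dual to Koszul homology of $y_1^m,\dots,y_e^m$ on $M_\nn$ in a degree of norm $O(m)$. That is a subquotient of at most $2^e$ graded pieces of $M_\nn$, each of dimension $O(1+|\nn|+|a|)$.
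\end{proof}

\section{Quasipolynomial growth in complexity one}\label{s:growth}

\subsection{Functorial preservation}

\begin{defn}
A family is \emph{asymptotically constructible} if it is essentially definable and linearly bounded.
\end{defn}

\begin{thm}\label{t:preserve}
The four functors in Definition~\ref{d:derived} preserve asymptotic constructibility. Every derived family is asymptotically constructible.
\end{thm}

\begin{proof}
The families $\Tor_i^R(M,N)$ and $\Ext^i_R(N,M)$ are cohomology of $L\otimes M$, where $L$ is a free resolution of $N$ or its dual. So Theorem~\ref{t:cech} and Lemma~\ref{l:complex} apply.

For $\Ext^i_R(M,N)$, let $L$ be a bounded above resolution of $\mathbb DN$ by finitely generated free $R$-modules. Then $\RHom_R(M,N)=\mathbb D(L\otimes M)$. For fixed $i$ only finitely many terms of $L$ matter, so Proposition~\ref{p:bounded-dual} gives linear boundedness. Up to a fixed shift, local duality gives
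\[
H^i\mathbb D(L\otimes M)\cong H^{e-i}(\vC_\mm\otimes L\otimes M)^\vee.
\]
This is essentially definable by Theorems~\ref{t:cech} and~\ref{t:matlis}. The case $L=R$ treats $H^i_\mm(M)^\vee$.

By Lemmas~\ref{l:nearly} and~\ref{l:complex}, it remains to show that derived families of ideals are nearly definable and linearly bounded. The first property follows from Lemma~\ref{l:nearly} and Propositions~\ref{p:basic} and~\ref{p:product}, since $I_\nn:J=R\cap\bigcap_hh^{-1}I_\nn$ for generators $h$ of $J$.

For the second, note that a family of ideals generated in degrees of norm $O(1+|\nn|)$ is linearly bounded, by Theorem~\ref{t:uniform} applied to $R/I_\nn$. This covers sums and products. It covers basic families of the first form, because the componentwise minimal vectors $\bb$ over each $\nn$ form a Presburger set with finite fibers. Intersections and colons by fixed ideals are kernels of maps of linearly bounded families.

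For saturated powers, choose $m$ such that, for each generator $h$ of $J$, the element $h^m$ kills the $h$-power torsion of the noetherian ring $\operatorname{gr}_IR$. Then $h^{mn}$ kills the $h$-power torsion of $R/I^n$ for $n\geq0$; compare \cite{Swa}. So $I^n:J^\infty$ is the kernel of $R\to\bigoplus_h(R/I^n)(mn\deg h)$, and the target is linearly bounded.
\end{proof}

\subsection{Lengths}

\begin{thm}\label{t:sum}
Let $M$ be asymptotically constructible, and let $\Omega\subseteq G$ be a Presburger set with finite fibers $\Omega_\nn$. Then $\sum_{a\in\Omega_\nn}\dim M_{(\nn,a)}$ is $O(|\nn|^d)$ and is piecewise quasipolynomial up to $O(|\nn|^{d-1})$. If $M$ is thin, then the sum is $O(|\nn|^{d-1})$.
\end{thm}

\begin{proof}
By Theorem~\ref{t:hilbert}, $\dim M_g=\psi(g)+O(1)$ outside finitely many walls. Redefine $\psi$ to be $0$ on those walls, so that it is finite everywhere. If $M$ is thin, take $\psi=0$.

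The set $\Omega_\nn$ lies in a ball of radius $O(|\nn|)$ in a lattice of rank $d-1$. So the bounded errors contribute $O(|\nn|^{d-1})$. For every $\nn$, each wall meets $\Omega_\nn$ in $O(|\nn|^{d-2})$ points, and each point contributes $O(|\nn|)$. What remains is
\[
\#\{(a,j)\mid a\in\Omega_\nn\text{ and }1\leq j\leq\psi(\nn,a)\},
\]
which is piecewise quasipolynomial by Convention~\ref{conv}. The bound $O(|\nn|^d)$ is immediate from linear boundedness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:positive} and Theorem~\ref{t:classification}.1]
Item~1 of Theorem~\ref{t:positive} follows from Theorems~\ref{t:preserve}, \ref{t:cech}, and~\ref{t:hilbert}.

The generators and the socle of $M_\nn$ lie in degrees of norm $O(|\nn|)$, as they are computed by $\Tor_0^{\tR}$ and $\Tor_e^{\tR}$. If $M_\nn$ has finite length, then all of its degrees therefore have weight $O(|\nn|)$. Since $\wt$ is positive on $\sigma\smallsetminus\{0\}$, they also have norm $O(|\nn|)$. Apply Theorem~\ref{t:sum} with $\Omega_\nn$ a ball of radius $c_0(1+|\nn|)$, for a large integer $c_0$.
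\end{proof}

\subsection{Limits, regularity, and degrees}

\begin{proof}[Proof of Theorem~\ref{t:limits}]
Each starting family satisfies $\{I_{n+1}\}\approx\{I_n\}$: multiply by a nonzero homogeneous element of $I$. Sums, products, intersections, and colons by fixed ideals preserve this property. By Lemma~\ref{l:nearly}, quotients satisfy $\{M_{n+1}\}\sim\{M_n\}$. The four functors preserve that relation, since the proof of Theorem~\ref{t:preserve} expresses them through functors that pass to the quotient category.

Let $\Omega_n=\{a\mid|a|\leq c_0n\text{ and }\wt a\leq c_1n\}$ for integers $c_0>0$ and $c_1$. Let $\Lambda(n)$ be the sum in Theorem~\ref{t:sum}. The sets $\Omega_n$ and $\Omega_{n+1}$ differ in $O(n^{d-2})$ points, and $\dim M_{(n+1,a)}=\dim M_{(n,a)}+O(1)$ off finitely many walls. Hence
\[
\Lambda(n+1)-\Lambda(n)=O(n^{d-1}).
\]
For $n\gg0$, the function $\Lambda$ is within $O(n^{d-1})$ of a rational quasipolynomial of degree at most $d$. By the display, its coefficient of $n^d$ is constant.

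Taking $c_0$ and $c_1$ large proves item~1. Items~2 and~3 follow by applying the same argument to $H^i_\mm(M_n)^\vee$, with $c_1=-\alpha$ and $c_0$ large for item~3.

The families $\Tor_i^R(M_n,\kk)$ and $\Ext^i_R(\kk,M_n)$ are thin by Theorem~\ref{t:cech}, so their lengths are $O(n^{d-1})$. Finally, $H^i_\mm(M_n)^\vee$ is generated in degrees of norm $O(n)$. This bounds $\reg M_n=\max\{\wt a+i\mid H^i_\mm(M_n)_a\neq0\}$.
\end{proof}

\begin{remark}
The proof that derived families are linearly bounded does not use the characteristic. So $\reg I^{(n)}=O(n)$ in complexity one over any algebraically closed field. Herzog, Hoa, and Trung \cite{HHT} asked for such a bound for all homogeneous ideals. H\`a and Trung \cite{HT} showed that the growth is quadratic, in characteristic zero, for
\[
I=\langle x^3,y^3\rangle\cap\langle axy-b(x^2+y^2),z\rangle\subset\kk[a,b,x,y,z].
\]
This ideal is $\ZZ^3$-graded, so the linear bound already fails in complexity two.
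\end{remark}

\begin{cor}\label{c:hdeg}
In Theorem~\ref{t:limits}, let $R$ be a polynomial ring whose variables have weight~$1$. Then $\hdeg(M_n)=\varepsilon(n)n^d+O(n^{d-1})$, where $\varepsilon(n)$ takes finitely many values, all rational.
\end{cor}

\begin{proof}
Unwinding the recursive definition \cite{Vas} writes $\hdeg(M_n)$ as a combination, with bounded integer coefficients, of the multiplicities $\deg E_n$. Here $E$ runs over finitely many families obtained from $M$ by iterating functors $\Ext^i_R(-,R)$.

If $E_n$ has finite length, then $\deg E_n=\ell(E_n)$ and Theorem~\ref{t:limits} applies. Otherwise, cutting by general linear forms down to dimension one shows that $\deg E_n$ is at most the dimension of the part of $E_n$ of weight $\reg E_n+1$. That part occupies $O(n^{d-2})$ degrees, each of dimension $O(n)$.
\end{proof}

\section{Failure of quasipolynomiality}\label{s:failure}

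This section proves items~2 and~3 of Theorem~\ref{t:classification}, so $R=\kk[x_1,\dots,x_d]$ has complexity $c\geq1$. Choose a nonzero vector $u=u^+-u^-$ in the kernel of $\ZZ^d\to Q$, where $u^+,u^-\in\NN^d$ have disjoint supports. Put $s=x^{u^+}$ and $t=x^{u^-}$. These monomials have the same degree, and neither is $1$ because the grading is positive. They form a regular sequence, so $R$ is free over $\kk[s,t]$.

\subsection{Optimality of the error}

\begin{prop}
If $\chr\kk=0$, then there is a two-parameter derived family of finite length modules whose length is not within $o(|\nn|^{d-1})$ of a piecewise quasipolynomial.
\end{prop}

\begin{proof}
Let $\nn=(a,b)\in\NN^2$ and $n=a+b\geq2$. For $0\leq i\leq n$ put $u_i=s^{4(n-i)}t^{3i}$ and $v_i=s^{n-2}t^2u_i$. Let $J_\nn$ be generated by the monomials in $s$ and $t$ that divide no $v_i$. Put
\[
f=(s+t)^a(s-t)^b,\qquad I_\nn=f\langle u_0,\dots,u_n\rangle,\qquad M_\nn=(J_\nn+I_\nn)/(J_\nn+\mm^nI_\nn).
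\]
This is a derived family.

The monomials of $fu_i$ have the form $v_i(t/s)^l$ with $l\geq-2$. Such a monomial divides $v_{i+h}$ only if $4h\leq l\leq3h$, which forces $h=l=0$. Hence $fu_i\equiv\kappa v_i$ modulo $J_\nn$, where
\[
\kappa=\tfrac12\bigl((a-b)^2-(a+b)\bigr)
\]
is the coefficient of $s^{n-2}t^2$ in $f$. Over $\kk[s,t]$ the $v_i$ are independent socle elements modulo $J_\nn$. By freeness they generate a copy of $(R/\langle s,t\rangle)^{n+1}$ in $R/J_\nn$. Therefore $M_\nn=0$ on the parabola $\kappa=0$, and elsewhere
\[
\ell(M_\nn)=(n+1)\,\ell\bigl(R/(\langle s,t\rangle+\mm^n)\bigr)\sim c_0n^{d-1}\quad\text{with }c_0>0.
\]

Suppose that $\Psi$ is piecewise quasipolynomial and approximates this within $o(n^{d-1})$. Cover $\NN^2$ by finitely many translates of finitely generated submonoids, on each of which $\Psi$ is a polynomial. Its degree in the coefficients of the generators is at most $d-1$, since $\Psi=O(n^{d-1})$. The parabola contains all points $\bigl(\binom{m+1}2,\binom m2\bigr)$, so one of these translates contains infinitely many of its points $\nn$.

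Let $v\neq0$ be a generator of the corresponding monoid. Then $\Psi(\nn+v)-\Psi(\nn)=O(n^{d-2})$. But $\nn+v$ lies off the parabola with finitely many exceptions, so $\ell(M_{\nn+v})-\ell(M_\nn)\sim c_0n^{d-1}$. This is a contradiction.
\end{proof}

\subsection{Positive characteristic}

The Frobenius phenomenon in Example~\ref{e:intro} transfers to every coarser grading.

\begin{prop}
If $\chr\kk=p>0$, then the length of
\[
M_n=\langle s^n,t^n,(s+t)^n\rangle\big/\bigl(\langle s^n,t^n\rangle+\mm^n(s+t)^n\bigr)
\]
is not within $o(n^d)$ of a quasipolynomial.
\end{prop}

\begin{proof}
If $n=p^e$, then $M_n=0$. Let $m>1$ be prime to $p$, so that $(s+t)^m\notin\langle s^m,t^m\rangle$. For $n=mp^e$, flatness of Frobenius gives $\langle s^n,t^n\rangle:(s+t)^n\subseteq\mm^{[p^e]}$. Hence
\[
\ell(M_n)\geq\ell(R/\mm^{p^e})\geq n^d/(m^dd!).
\]
Given a quasipolynomial of period $\nu$, take $m=1+p\nu$. For infinitely many $e$, the numbers $p^e$ and $mp^e$ all lie in one residue class modulo $\nu$. No polynomial is within $o(n^d)$ of both sequences of lengths.
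\end{proof}

\subsection{Complexity at least two}

The obstruction here is that a rational surface can have infinitely many Zariski chambers \cite{BKS}. The next family reads off its volume function from lengths.

\begin{prop}
If $\chr\kk=0$ and $c\geq2$, then there is a derived family of finite length modules whose length is not within $o(|\nn|^d)$ of a piecewise quasipolynomial.
\end{prop}

\begin{proof}
Refining the grading, assume $c=2$. Choose monomials $y_0,y_1,y_2$ of a common degree $q$ such that the exponents of $y_1/y_0$ and $y_2/y_0$ form a basis of the kernel of $\ZZ^d\to Q$. Every homogeneous polynomial is then a monomial times a function on the torus of the plane $\operatorname{Proj}\kk[y_0,y_1,y_2]$.

Let $P_1,\dots,P_9$ be the base points of a general pencil of cubics; they lie in this torus. Their blowup has line class $H$ and exceptional curves $E_i$. It has infinitely many $(-1)$-curves, since the sections of its elliptic fibration form a group of rank~$8$.

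Let $\mathfrak p_i\subset R$ be generated by the homogeneous polynomials vanishing at $P_i$. Then $\mathfrak p_i^n:(x_1\cdots x_d)^\infty$ is spanned by those vanishing there to order at least $n$. For $v=(m,n_1,\dots,n_9,l)\in\NN^{11}$ put
\[
I_v=\langle y_0,y_1,y_2\rangle^m\cap\bigcap_i\bigl(\mathfrak p_i^{n_i}:(x_1\cdots x_d)^\infty\bigr),
\qquad
M_v=I_v\big/\bigl(I_v\cap R_{\wt\geq m\wt q+l}\bigr).
\]
This is a derived family of finite length modules. Write $\Delta=mH-\sum n_iE_i$.

The possible degrees of $M_v$ are $mq+a$ with $R_a\neq0$ and $\wt a<l$. Their number $N(l)$ is asymptotic to $c_0l^{d-2}$ with $c_0>0$. In such a degree, $\langle y_0,y_1,y_2\rangle^m$ equals $R_a\cdot\kk[y_0,y_1,y_2]_m$. This space contains a monomial multiple of $\kk[y_0,y_1,y_2]_m$, and it lies in a Laurent monomial multiple of $\kk[y_0,y_1,y_2]_{m+O(l)}$. Hence
\[
\ell(M_v)=N(l)\bigl(h^0(\Delta)+O(l(m+l))\bigr).
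\]

Suppose a piecewise quasipolynomial approximates this within $o(|v|^d)$. Replace $v$ by $jv$ and let $j\to\infty$. It follows that for every positive rational $v$, the degree $d$ part $\Phi$ of one of the finitely many constituent polynomials satisfies
\[
\Phi(v)=c_0l^{d-2}\bigl(\tfrac12\vol\Delta+O(l(m+l))\bigr),\qquad\text{where }\vol\Delta=\lim_j2h^0(j\Delta)/j^2.
\]
Fix $\Delta$, and let $l\to0$ along a sequence that uses a single $\Phi$. Then $\frac12c_0\vol\Delta$ is the coefficient of $l^{d-2}$ in $\Phi$. So there is a finite list of quadratic forms, one of which computes $\vol\Delta$ at each rational $\Delta$ with $m,n_1,\dots,n_9>0$.

Now let $E$ be a $(-1)$-curve other than the $E_i$. The classes $\Delta=A+\tau E$, with $A$ ample and $\tau>A\cdot E$, fill an open set on which $m,n_1,\dots,n_9>0$. The positive part of the Zariski decomposition of $\Delta$ is $A+(A\cdot E)E$, so
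\[
\vol\Delta=\Delta^2+(\Delta\cdot E)^2.
\]
This form must therefore be on the list. Distinct curves $E$ give distinct forms, which is a contradiction.
\end{proof}

\end{document}
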